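\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\LSdim}{\underline{\mathrm{Sdim}}}
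\DeclareMathOperator{\USdim}{\overline{\mathrm{Sdim}}}

\begin{document}

\title[Dimension of orbifold projective lines]{Dimension of orbifold projective lines: a short proof by tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.\,Elagin proved that the derived category of an orbifold projective line has Rouquier dimension and both Serre dimensions equal to one. We give a short proof of this theorem, valid for all weights and over any field. It shows that for any tilting sheaf $T$, the object $T\oplus (T\otimes\omega)$ generates the derived category with a single cone.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{El} A.\,Elagin evaluates the dimensions studied in \cite{Rou} and \cite{EL} on several families of triangulated categories. The subject of this note is his Theorem~1.1, which concerns orbifold (or weighted) projective lines of Geigle and Lenzing \cite{GL}.

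Three invariants occur in it; precise definitions are in Section~\ref{section_prelim}. Rouquier dimension $\Rdim$ counts the cones needed to build all objects from one well-chosen object. Serre dimensions $\LSdim$ and $\USdim$ measure how fast the powers of the Serre functor shift cohomological degrees.

\begin{theorem}[{\cite[Th. 1.1]{El}}, see Prop.~\ref{prop_orbifold}]
\label{theorem_main}
Let $\X$ be an orbifold projective line over a field $\k$. Then
$$\Rdim(D^b(\coh\X))=\LSdim(D^b(\coh\X))=\USdim(D^b(\coh\X))=1.$$
\end{theorem}

The substantial part of the theorem is the inequality $\Rdim\le 1$. We know of two earlier approaches to it.

(1) In \cite{El} the category is decomposed semi-orthogonally into $D^b(\coh\P^1)$ and a product of derived categories of quivers of type $A$. The second component has finitely many indecomposable objects up to shift. In the first one, a triangle compatible with the gluing is built case by case, using the classification of indecomposable sheaves on $\P^1$.

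(2) D.\,Orlov \cite{Or} treats ordinary curves by cutting the Harder--Narasimhan filtration of a bundle at a suitable slope. Global generation estimates give a presentation of one piece and a copresentation of the other, and these are merged into one cone. Torsion sheaves are handled separately. This method is extended to tame orbifold curves of any genus by Bhaduri, Goldberg and Robotis \cite{BGR}, and is axiomatized by Khromenkov and Pirozhkov \cite{KP}.

\medskip
Our proof of the inequality needs no decomposition of the category, no classification of objects and no stability, and it treats all sheaves in the same way. It rests on three basic facts from \cite{GL}, all of which belong to the background of \cite{El} as well: $\coh\X$ is hereditary, satisfies Serre duality, and has a tilting sheaf. It also gives a natural generator.

\begin{theorem}[See Propositions~\ref{prop_triangle} and~\ref{prop_orbifold}]
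\label{theorem_generator}
Let $T\in\coh\X$ be any tilting generator and $\omega$ be the dualizing line bundle. Then $T\oplus(T\otimes\omega)$ generates $D^b(\coh\X)$ with a single cone.
\end{theorem}

The construction has two steps. Given a sheaf $F$, we kill $\Ext^1(T\otimes\omega,F)$ by a universal extension $F\subset E$. Then we take the evaluation map $\Hom(T,E)\otimes T\to E$. Its kernel is a sum of summands of $T$, and by Serre duality its cokernel is a sum of summands of $T\otimes\omega$.

The ingredients have well-known sources. Universal extensions come from Bongartz \cite{Bo}. Lemma~\ref{lemma_tilting} is standard tilting theory, compare \cite{HRS}; we prove it in full. The shape of the resulting triangle~\eqref{eq_triangle} is due to Orlov \cite{Or}, see also \cite[Lemma 4.1]{KP}. What we add is the observation that a tilting object and its Serre twist produce such a triangle formally. We do not recover the results of \cite{Or} and \cite{BGR} in positive genus, where there is no tilting sheaf.

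\medskip
The note is arranged as follows.

In Section~\ref{section_prelim} we fix definitions and notation.

In Section~\ref{section_hereditary} we construct the triangle in an abstract hereditary category.

In Section~\ref{section_orbifold} we apply this to orbifold projective lines and obtain Theorems~\ref{theorem_main} and~\ref{theorem_generator}.

\section{Preliminary material}
\label{section_prelim}

All categories are linear over a field $\k$, on which no assumptions are made. The dual of a vector space $W$ is written as $W^*$.

\subsection{Rouquier dimension and Serre dimension}

Let $G$ be an object of a triangulated category $\TT$. Write $\langle G\rangle_0$ for the class of direct summands of finite direct sums of shifts of $G$. For $d\ge 1$, write $\langle G\rangle_d$ for the class of direct summands of objects $F$ that fit into a distinguished triangle
$$F'\to F\to F''\to F'[1],\qquad F'\in\langle G\rangle_0,\quad F''\in\langle G\rangle_{d-1}.$$
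These classes are closed under shifts and finite direct sums. If their union is $\TT$, then $G$ is a \emph{classical generator}. In this case $\Hom^\bullet(G,F)\ne 0$ for every nonzero $F\in\TT$.

\begin{definition}[See \cite{Rou}]
The \emph{Rouquier dimension} $\Rdim(\TT)$ is the least $d$ such that $\TT=\langle G\rangle_d$ for some $G$.
\end{definition}

\begin{definition}[See \cite{EL}]
\label{def_sdim}
Suppose $\TT$ has a Serre functor $S$ and a classical generator $G$. Put $J_m:=\{i\mid \Hom(G,S^m(G)[i])\ne 0\}$. The \emph{lower} and \emph{upper Serre dimensions} are
$$\LSdim(\TT):=\liminf_{m\to+\infty}\frac{-\sup J_m}m,\qquad
\USdim(\TT):=\limsup_{m\to+\infty}\frac{-\inf J_m}m.$$
\end{definition}

\subsection{Hereditary categories, tilting}

Let $\HH$ be an abelian category with finite-dimensional $\Hom$ and $\Ext^1$ spaces. Assume that $\HH$ is \emph{hereditary}, that is, $\Ext^i=0$ for $i\ge 2$. We use two standard consequences of this assumption.

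\begin{enumerate}
\item[(H1)] If $\Ext^1(A,B)=0$, then the same vanishing holds with $A$ replaced by a subobject, or with $B$ replaced by a quotient.
\item[(H2)] Every object of $D^b(\HH)$ is the direct sum of its shifted cohomology objects. In particular, a morphism in $\HH$ with kernel $K$ and cokernel $C$ has cone $K[1]\oplus C$.
\end{enumerate}

An object $T\in\HH$ is a \emph{tilting generator} if $\Ext^1(T,T)=0$ and $T$ is a classical generator of $D^b(\HH)$. For such $T$ and any $F\in\HH$,
\begin{equation}
\label{eq_detect}
\Hom(T,F)=\Ext^1(T,F)=0\quad\Longrightarrow\quad F=0.
\end{equation}
We denote by $\add T$ the class of direct summands of the objects $T^a$, $a\ge 0$.

\section{Hereditary categories with a tilting generator}
\label{section_hereditary}

In this section $\HH$ is a hereditary category as above.

\begin{prop}
\label{prop_triangle}
Let $T,U\in\HH$ be tilting generators such that
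\begin{equation}
\label{eq_duality}
\Ext^1(M,U)\cong\Hom(T,M)^*\qquad\text{for all } M\in\HH.
\end{equation}
Then every $F\in\HH$ fits into a distinguished triangle
\begin{equation}
\label{eq_triangle}
T^b\oplus U^a[-1]\to F\to K[1]\oplus C\to T^b[1]\oplus U^a
\end{equation}
with $K\in\add T$ and $C\in\add U$. Consequently, $D^b(\HH)=\langle T\oplus U\rangle_1$.
\end{prop}

\begin{proof}
A basis of $\Ext^1(U,F)$, say with $a$ elements, is an element of $\Ext^1(U^a,F)$. Let
$$0\to F\to E\to U^a\to 0$$
be the corresponding extension. The connecting map $\Hom(U,U^a)\to\Ext^1(U,F)$ is surjective and $\Ext^1(U,U^a)=0$, hence $\Ext^1(U,E)=0$.

Let $e\colon T^b=\Hom(T,E)\otimes_\k T\to E$ be the evaluation map, with kernel $K$ and cokernel $C$. By Lemma~\ref{lemma_tilting}(1) below, $K\in\add T$ and $\Hom(T,C)=0$. So $\Ext^1(C,U)=0$ by \eqref{eq_duality}. Also $\Ext^1(U,C)=0$ by (H1), since $C$ is a quotient of~$E$. Now Lemma~\ref{lemma_tilting}(2), applied to the tilting generator $U$, gives $C\in\add U$.

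Let $Y$ be the cone of the composition
$$F\to E\to\Cone(e)\cong K[1]\oplus C.$$
The two arrows have cones $U^a$ and $T^b[1]$, so the octahedral axiom provides a triangle
$$U^a\to Y\to T^b[1]\to U^a[1].$$
Its last map vanishes, because $\Hom(T,U)^*\cong\Ext^1(U,U)=0$ by \eqref{eq_duality}. Thus $Y\cong T^b[1]\oplus U^a$, and we obtain \eqref{eq_triangle}.

This triangle shows that $\HH\subset\langle T\oplus U\rangle_1$. The last assertion follows by (H2).
\end{proof}

\begin{lemma}
\label{lemma_tilting}
Let $T\in\HH$ be a tilting generator and $E\in\HH$ be any object. Put $T_0:=\Hom(T,E)\otimes_\k T$ and complete the evaluation map $e$ to an exact sequence
$$0\to K\to T_0\xra{e} E\to C\to 0.$$
\begin{enumerate}
\item One has $K\in\add T$ and $\Hom(T,C)=0$.
\item If $\Ext^1(T,E)=\Ext^1(E,T)=0$, then $E\in\add T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the image of $e$. As $K$ is a subobject and $I$ is a quotient of $T_0$, property (H1) gives $\Ext^1(K,T)=\Ext^1(T,I)=0$. Every morphism $T\to E$ factors through $e$. Therefore the first arrow is surjective in each of the exact sequences
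\begin{gather*}
\Hom(T,T_0)\to\Hom(T,I)\to\Ext^1(T,K)\to\Ext^1(T,T_0)=0,\\
\Hom(T,I)\to\Hom(T,E)\to\Hom(T,C)\to\Ext^1(T,I)=0.
\end{gather*}
Hence $\Ext^1(T,K)=0$ and $\Hom(T,C)=0$.

We prove (2). If $\Ext^1(T,E)=0$, then $\Ext^1(T,C)=0$ by (H1), and so $C=0$ by \eqref{eq_detect}. This shows that any object on which $\Ext^1(T,-)$ vanishes is a quotient of a finite sum of copies of $T$. In particular, $K$ is such a quotient. If moreover $\Ext^1(E,T)=0$, we get $\Ext^1(E,K)=0$ by (H1). Then the sequence $0\to K\to T_0\to E\to 0$ splits, and $E\in\add T$.

Finally, for arbitrary $E$ we have seen that $\Ext^1(T,K)=\Ext^1(K,T)=0$. So $K\in\add T$ by (2), which completes the proof of (1).
\end{proof}

\section{Orbifold projective lines and canonical algebras}
\label{section_orbifold}

An orbifold projective line $\X$ is specified by weights $r_1,\ldots,r_n\ge 2$ and distinct points of $\P^1_\k$, cut out by linear forms $y_1,\ldots,y_n\in\k[u,v]$. The algebra
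$$R:=\k[u,v,X_1,\ldots,X_n]/(X_1^{r_1}-y_1,\ldots,X_n^{r_n}-y_n)$$
is graded by the abelian group $L:=\langle \bar c,\bar x_1,\ldots,\bar x_n\mid r_i\bar x_i=\bar c\rangle$, with $\deg u=\deg v=\bar c$ and $\deg X_i=\bar x_i$. The group $L$ is partially ordered by the monoid spanned by $\bar c$ and the $\bar x_i$. The category $\coh\X$ is the quotient of the category of finitely generated $L$-graded $R$-modules by the modules of finite length. The image of $R(\bar l)$ is denoted by $\O(\bar l)$. The functor $-\otimes\O(\bar l)$ is the autoequivalence of $\coh\X$ given by the shift of grading.

We use the following foundational facts, due to Geigle and Lenzing \cite{GL}. For an arbitrary ground field see \cite[Chapters 5 and 6]{HIMO}, the case $d=1$.

\begin{enumerate}
\item[(G1)] The category $\coh\X$ is hereditary and has finite-dimensional $\Hom$ and $\Ext^1$ spaces. In particular, it is a Krull--Schmidt category.
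\item[(G2)] The functor $S=-\otimes\omega[1]$, where $\omega=\O((n-2)\bar c-\sum_i\bar x_i)$, is a Serre functor on $D^b(\coh\X)$.
\item[(G3)] One has $\Hom(\O(\bar l),\O(\bar l'))=R_{\bar l'-\bar l}$, and $\bigoplus_{0\le\bar l\le\bar c}\O(\bar l)$ is a tilting generator.
\end{enumerate}

\begin{prop}
\label{prop_orbifold}
Put $\TT:=D^b(\coh\X)$. Then
\begin{enumerate}
\item $\TT=\langle T\oplus(T\otimes\omega)\rangle_1$ for every tilting generator $T\in\coh\X$;
\item $\Rdim(\TT)=1$;
\item $\LSdim(\TT)=\USdim(\TT)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sheaf $U:=T\otimes\omega$ is a tilting generator, being the image of $T$ under an autoequivalence. By (G2), for any sheaf $M$ we have
$$\Ext^1(M,U)=\Hom(M,S(T))\cong\Hom(T,M)^*.$$
In view of (G1), Proposition~\ref{prop_triangle} applies.

(2) A tilting generator exists by (G3), so $\Rdim(\TT)\le 1$ by (1). Suppose that $\TT=\langle G\rangle_0$ for some $G$. Passing to cohomology and using the Krull--Schmidt property, we see that every indecomposable sheaf is a summand of $\bigoplus_iH^i(G)$. So there are only finitely many of them up to isomorphism. But by (G3) the sheaves $\O(m\bar c)$, $m\ge 0$, have endomorphism ring $\k$, and they are pairwise non-isomorphic since $\dim\Hom(\O,\O(m\bar c))=m+1$. This is a contradiction.

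(3) Let $G$ be any classical generator, with cohomology sheaves in degrees between $-N$ and $N$. The object $G\otimes\omega^{m}$ is nonzero and has cohomology in the same degrees. Hence $\Hom^\bullet(G,G\otimes\omega^m)$ is nonzero, and by heredity it is concentrated in degrees of absolute value at most $2N+1$. Since $S^m(G)=G\otimes\omega^m[m]$, the set $J_m$ of Definition~\ref{def_sdim} is nonempty and lies within distance $2N+1$ of $-m$. Both limits in that definition therefore equal $1$.
\end{proof}

\begin{remark}
Let $T$ be the tilting generator from (G3), so that $A=\End(T)$ is a canonical algebra. The equivalence $R\Hom(T,-)\colon D^b(\coh\X)\to\Perf A$ sends $T$ to $A$ and $T\otimes\omega[1]$ to $A^*$. Proposition~\ref{prop_orbifold}(1) thus reads
$$\Perf A=\langle A\oplus A^*\rangle_1.$$
In other words, the projective and the injective modules over a canonical algebra together generate its derived category with a single cone.
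\end{remark}

\end{document}
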